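\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\tgrad}{\widetilde\nabla}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}

\title{Upper bounds for the inhomogeneous Landau equation with very soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
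We study the space inhomogeneous Landau equation with $\gamma \in [-3,-2)$, a range that includes the Coulomb potential. We prove an a priori estimate in $L^\infty$ for solutions whose mass, entropy and moment densities are under control and whose velocity averages are H\"older continuous in $x$. No $L^p$ norm in velocity with $p>1$ is assumed to be bounded, and nothing is assumed to be small. For $\gamma \geq -8/3$, any H\"older exponent above the scale invariant value $|\gamma+2|/3$ is enough. For the Coulomb potential, the exponent $3/8$ is enough.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns upper bounds for solutions $f = f(t,x,v)$, with $x,v \in \R^3$, of the Landau equation
\begin{equation} \label{e:landau}
f_t + v \cdot \grad_x f = Q(f) := \dv_v \int_{\R^3} a(v-v_*) \big( f(v_*) \grad f(v) - f(v) \grad f(v_*) \big) \dd v_*.
\end{equation}
Here $a(z) = |z|^\gamma (|z|^2 \mathrm I - z \otimes z)$. We consider very soft potentials, $\gamma \in [-3,-2)$, and write
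\[ \beta = -\gamma-2 \in (0,1]. \]
The Coulomb potential corresponds to $\beta = 1$.

Our purpose is to show that a solution cannot become unbounded while its velocity averages remain regular. We make two assumptions. The first is that, for all $(t,x)$,
\begin{equation} \label{e:hydro}
\int f \dd v \geq M_1 > 0, \qquad \int \la v^q f \dd v \leq M_0, \qquad \int f \log f \dd v \leq H_0.
\end{equation}
The second is that, for all $t$, all $|x-x'| \leq 1$ and every bounded Lipschitz function $\psi$,
\begin{equation} \label{e:averages}
\left| \int \big( f(t,x,v) - f(t,x',v) \big) \psi(v) \dd v \right| \leq K_0 \big( |x-x'|^\alpha \|\psi\|_{L^\infty} + |x-x'| \, \|\grad \psi\|_{L^\infty} \big).
\end{equation}

\begin{thm} \label{t:main}
Let $\gamma \in [-3,-2)$, and let $\alpha \in (0,1]$ satisfy
\[ \alpha > \frac \beta 3 \quad \text{if } \gamma \geq -\frac 83, \qquad \qquad \alpha \geq \frac {3\beta} 8 \quad \text{if } \gamma < -\frac 83. \]
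There are exponents $q \geq 2$ and $m>0$, depending only on $\gamma$ and $\alpha$, with the following property. If $f$ is a classical solution of \eqref{e:landau} in $[0,T] \times \R^3 \times \R^3$ which satisfies \eqref{e:hydro} and \eqref{e:averages}, then
\[ f(t,x,v) \leq C (1+t^{-m}). \]
The constant $C$ depends only on $\gamma$, $\alpha$, $M_1$, $M_0$, $H_0$ and $K_0$.
\end{thm}

Condition \eqref{e:averages} holds in each of the following situations.
\begin{itemize}
\item The function $f$ is bounded in $L^\infty_t C^\alpha_x L^1_v$.
\item The averages $\int f \psi \dd v$ are Lipschitz in $x$, uniformly in $t$ and in $\psi$ with $|\psi| + |\grad \psi| \leq 1$.
\end{itemize}
It places no restriction on how $f$ concentrates in velocity. For example, it is satisfied by $g(v-U(x))$ for any $g \in L^1$ and any Lipschitz vector field $U$. It is void for space homogeneous solutions. It also becomes void in the limit $\gamma = -2$, $\alpha = 0$.

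The exponent $\beta/3$ comes from scaling. The transformation $f \mapsto r^{3-\beta} f(r^2 t, r^3 x, r v)$ preserves both the equation and the size of its diffusion coefficients, and it multiplies the seminorm of $C^\alpha_x L^1_v$ by $r^{3\alpha-\beta}$. The same transformation multiplies the mass by $r^{-\beta}$. Thus our hypotheses give subcritical control of the oscillation of $f$ in $x$, but only supercritical control of $f$ itself.

For the Coulomb potential on the torus, a Schwartz class solution can be continued for as long as it is bounded \cite[Theorem 1.1]{GH}; see also \cite{GHS}. Unless it vanishes identically, it is positive for $t>0$ by the strong maximum principle. Theorem \ref{t:main} therefore has the following consequence.

\begin{cor} \label{c:continuation}
Let $\gamma=-3$ and let $f$ be a Schwartz class solution in $[0,T_*) \times \mathbb T^3 \times \R^3$ which satisfies \eqref{e:hydro} and blows up at $T_* < \infty$. Then \eqref{e:averages} fails with $\alpha = 3/8$ for every $K_0$. In particular, the Lipschitz norms in $x$ of the averages $\int f\psi \dd v$, with $|\psi|+|\grad \psi| \leq 1$, are not uniformly bounded as $t \to T_*$.
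\end{cor}

We do not know whether \eqref{e:averages} can be removed. For $\gamma < -8/3$ our method falls short of the scale invariant exponent; in the Coulomb case it gives $3/8$ instead of $1/3$. We make no attempt to optimize $q$ or $m$.

\subsection{The Landau equation with very soft potentials}

For the homogeneous equation with $\gamma \in [-2,0]$, Silvestre \cite{S} bounded the solution for positive time in terms of its mass, energy and entropy. For $\gamma<-2$ he needed in addition a weighted $L^p$ norm with $p > 3/(5+\gamma)$. That result has since been extended in two separate directions.

The first direction is the inhomogeneous equation. For $\gamma \in (-2,0]$, Cameron, Silvestre and Snelson \cite{CSS} obtained an upper bound in terms of the mass, energy and entropy densities. Higher regularity follows from an upper bound by \cite{GIMV} and \cite{HS}. For very soft potentials, the continuation criteria that we know of all assume a bound that directly limits concentration in $v$. Snelson and Solomon \cite{SS}, improving on \cite{HST}, require $f \in L^\infty_{t,x} L^p_v$ with $p>3/(5+\gamma)$. Golding, Henderson and Silvestre \cite{GH,GHS} require control of an $L^\infty$ norm, weighted in general, and need no hydrodynamic bounds. Whether the Coulomb equation can form a purely kinetic singularity, invisible in the macroscopic quantities, is an open question discussed in \cite{GH}.

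The second direction is the homogeneous equation with $\gamma<-2$. Guillen and Silvestre \cite{GS} proved that the Fisher information is nonincreasing, which rules out blow-up. Its instantaneous generation was obtained in \cite{DGGL} and \cite{Ji}. Recently, Xu \cite{Xu} proved an $L^\infty$ bound for the Coulomb potential in terms of the mass, energy and entropy alone.

Theorem \ref{t:main} joins the two directions. To our knowledge, it is the first upper bound for large solutions of \eqref{e:landau} with $\gamma<-2$ in which all the information on concentration in velocity is supercritical.

The Fisher information in $v$ is not suitable for this problem, because the transport term couples it to $\grad_x f$, which we do not control. We work instead with the entropy that $f$ loses when it is convolved with a Gaussian of width $h$ in $v$ and mollified in $x$. By de Bruijn's identity, the part due to the Gaussian behaves like $h^2/2$ times the Fisher information when $h$ is small. The transport term preserves the entropy of $f$, so it acts only on the mollified function, where \eqref{e:averages} applies. We localize this quantity in phase space and prove a Riccati inequality for it. This upgrades a bound $\int_{B_h} f \dd v \leq C h^\kappa$ to the same bound with a larger $\kappa$. After finitely many steps $\kappa$ exceeds the critical value $\beta$, and a linear argument concludes the proof.

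Several ingredients come from earlier work. The lifting to two particles and the $\Gamma_2$ inequality for even functions on the sphere are from \cite{GS}. Averages of spherical heat kernels are used in \cite{ISV} for the Boltzmann equation. The comparison of a velocity weight with a collision invariant weight, followed by separate estimates for close and distant pairs and a Riccati inequality, appears in \cite{Xu} for a weighted Fisher information.

\subsection{Notation}

We write $\la v = (1+|v|^2)^{1/2}$. A \emph{classical solution} is a smooth positive function such that $\la v^k D^j f$ is bounded for all $j$ and $k$. This includes solutions that are periodic in $x$. For such functions $|\grad f|^2/f$ also decays rapidly, which justifies the integrations by parts below. None of these qualitative bounds enters our estimates.

The letters $n$ and $n_*$ denote independent standard Gaussian vectors in $\R^3$, and $E_n$ is the average with respect to both. Given $h>0$, we set
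\[ y = v+hn, \qquad y_* = v_*+hn_*, \qquad Pg(v) = E_n\, g(v+hn). \]
We write $r = |v-v_*|$ for a pair of velocities, and $a$ stands for $a(v-v_*)$. The operator $\tgrad = \grad_v - \grad_{v_*}$ is applied with $n$ and $n_*$ fixed. We use the language of conditional expectation for finite measures of any mass.

\section{Entropy estimates for generic symmetric densities} \label{s:generic}

This section contains the only place where we use the precise form of the kernel $a$. The goal is Proposition \ref{p:pair}, an inequality for symmetric functions on $\R^6$.

We give $S^2$ its uniform probability measure. Let $\cR = z \times \grad_z$, and let $i(g) = \int_{S^2} |\cR g|^2/g$ be the Fisher information on the sphere. For $\lambda>0$, define
\[ k_\lambda * g(\omega) = \frac{\lambda}{\sinh \lambda} \int_{S^2} e^{\lambda \sigma \cdot \omega} g(\sigma) \dd \sigma, \qquad \Theta(\lambda) = \min \left( \frac{I_{3.1}(\lambda)}{I_{1/2}(\lambda)}, \ 0.07 \lambda^4 \right), \]
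where $I_\mu$ is the modified Bessel function. The operator $k_\lambda *$ commutes with $\cR$.

\begin{lemma} \label{l:sphere}
If $g$ is smooth, positive and even on $S^2$, then $i(k_\lambda * g) \leq \Theta(\lambda) \, i(g)$.
\end{lemma}

\begin{proof}
Guillen and Silvestre \cite{GS} proved that $\int \Gamma_2(\log g, \log g) g \geq \frac{19}4 i(g)$ for positive even functions on $S^2$. Equivalently, $i(e^{t\Delta/2} g) \leq e^{-19t/4} i(g)$.

By a theorem of Hartman and Watson \cite{HW}, there is a probability measure on $(0,\infty)$ against which $e^{-\mu^2 t/2}$ integrates to $I_\mu(\lambda)/I_0(\lambda)$ for all $\mu \geq 0$. Multiplying it by $e^{-t/8}$ and normalizing, we get a probability measure $\rho_\lambda$ with
\[ \int e^{-\nu(\nu+1)t/2} \dd \rho_\lambda(t) = \frac{I_{\nu+1/2}(\lambda)}{I_{1/2}(\lambda)} \qquad \text{for all } \nu \geq 0. \]
For integer $\nu$, the right-hand side is the eigenvalue of $k_\lambda *$ on spherical harmonics of degree $\nu$. Hence $k_\lambda * g = \int e^{t\Delta/2} g \dd \rho_\lambda(t)$. We take $\nu = 2.6$, so that $\nu(\nu+1)/2 \leq 19/4$. The convexity of $i$ gives the first bound in the definition of $\Theta$, which is at most one.

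It remains to prove the second bound when $\lambda \leq 2$, since it exceeds one otherwise. Normalize $\int g = 1$ and let $k_0 = \lambda/\sinh \lambda$. Since $g$ is even, the kernel can be replaced by $k_0 \cosh(\lambda \sigma \cdot \omega)$, so $k_\lambda * g \geq k_0$. Since $\int \cR g = 0$, the function $\cR (k_\lambda * g)$ is the convolution of $\cR g$ with $k_0 (\cosh(\lambda \sigma \cdot \omega) - 1)$. By Minkowski's inequality and $\|\cR g\|_{L^1}^2 \leq i(g)$,
\[ \frac{i(k_\lambda * g)}{i(g)} \leq k_0 \int_0^1 (\cosh \lambda t - 1)^2 \dd t \leq \frac {k_0} 5 (\cosh \lambda - 1)^2 = \frac \lambda 5 \tanh \Big(\frac \lambda 2\Big) (\cosh \lambda - 1). \]
This is at most $0.07\lambda^4$, because $\cosh \lambda - 1 \leq 0.7 \lambda^2$ for $\lambda \leq 2$.
\end{proof}

\begin{lemma} \label{l:radial}
Let $t>0$, let $e$ be a unit vector, and let $R = |e + \sqrt t \, n|$. Define
\[ w(R) = \frac{(1+R^3)^2}{4R^3} = \frac 12 + \frac{R^{-3}}4 + \frac{R^3}4, \qquad D = 1 - \Theta(R/t) \, w(R). \]
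Then $E_n D \geq \min(t,1)/12$ and $E_n D^2 \leq C \min(t,1)^2$, for an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $p_\mu(R) = t^{-1} R^{\mu+1} e^{-(1+R^2)/2t} I_\mu(R/t)$. This is the density at time $t$ of a Bessel process of dimension $2\mu+2$ starting from $1$. The density of $R$ is $p_{1/2}$, and $\Theta(R/t) p_{1/2} \leq R^{-2.6} p_{3.1}$. Writing $E'$ for integration against $p_{3.1}$, we get
\[ E_n [\Theta w] \leq \tfrac 12 E' R^{-2.6} + \tfrac 14 E' R^{-5.6} + \tfrac 14 E' R^{0.4}. \]
We have $E' R^2 = 1+8.2t$ and $E' e^{-zR^2} = (1+2tz)^{-4.1} e^{-z/(1+2tz)}$; see \cite[Chapter XI]{RY}. We integrate the latter identity against $z^{b-1}/\Gamma(b)$ and substitute $u = z/(1+2tz)$. For $0<b \leq 3.1$, this gives
\[ E' R^{-2b} = \frac 1 {\Gamma(b)} \int_0^{1/2t} u^{b-1} (1-2tu)^{3.1-b} e^{-u} \dd u \leq \big(1+2(3.1-b)t\big)^{-b}. \]
With $b=1.3$, $b=2.8$, and Jensen's inequality for the last term, we obtain
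\begin{equation} \label{e:small-t}
E_n [\Theta w] \leq \frac 1 {2(1+4t)} + \frac 1 {4(1+t)} + \frac{(1+8.2t)^{1/5}}4.
\end{equation}
For $t \leq 1$, the right-hand side is at most $1 - 0.4t - 0.125t + 0.41t \leq 1 - t/12$. For $t \in [1,10]$ it is at most $0.1+0.125+0.61$. For $t \in [10,64]$ it is at most $0.013+0.023+0.876$. Both sums are less than $11/12$.

For $t \geq 64$ we have $E_n R^8 = 945t^4+1260t^3+378t^2+36t+1 \leq 966 t^4$. The second bound for $\Theta$ and H\"older's inequality give
\[ E_n[\Theta w] \leq \frac{0.07}{t^4} E_n \left[ \frac{R^7}4 + \frac{R^4}2 + \frac R4 \right] \leq 0.07 \left( \frac{410}{4\sqrt t} + \frac{17}{t^2} \right) \leq 0.9. \]
This proves the first claim.

For $t \geq 1$, the second claim follows from $\Theta w \leq C t^{-4}(1+R^7)$. For $t \leq 1$ we write $|D| \leq (1-\Theta) + \Theta (w-1)$. The asymptotic expansion of $I_\mu$ gives $1-\Theta(R/t) \leq Ct/R$, and $E_n R^{-2} \leq C$. Where $R \geq 1/2$, we have $w-1 \leq C(R-1)^2(1+R) \leq Ct \la n^3$. The event $R<1/2$ has probability at most $Ce^{-c/t}$, and $\Theta w \leq Ct^{-4}$ there.
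\end{proof}

Let $\pi$ be a probability measure on a set of parameters $x$. Let $F_x(v,v_*) = F_x(v_*,v)$ be positive functions, bounded in the Schwartz class. We write $\EE$ for integration against $F_x \dd v \dd v_* \dd \pi(x)$ and the law of $(n,n_*)$. Let $U(y,y_*)$ be the density of $(y,y_*)$ under this measure, and let $X = \tgrad \log F_x$.

\begin{prop} \label{p:pair}
There is an absolute constant $c_0>0$ with the following property. Let $\chi_0(y,y_*)$ be a smooth, bounded, positive function which depends only on $y+y_*$ and $|y-y_*|$. Assume $|\grad \log \chi_0| \leq c_0/h$. Then
\[ \EE \left[ a X \cdot \tgrad \left( \chi_0(y,y_*) \log \frac{F_x(v,v_*)}{U(y,y_*)} \right) \right] \geq \frac{\cS}{24}, \qquad \cS := \EE \left[ \chi_0(v,v_*) \min \Big(1,\frac{h^2}{r^2} \Big) \, aX \cdot X \right]. \]
\end{prop}

\begin{proof}
We use the coordinates $z = v-v_*$ and $\bar v = (v+v_*)/2$, in which $\tgrad = 2\grad_z$. Let $Y = \cR \log F_x$. Then $aX \cdot \tgrad \varphi = 4 r^\gamma Y \cdot \cR \varphi$ for any $\varphi(v,v_*)$. The operator $\cR$ commutes with the Gaussian convolution in $\R^6$ and annihilates $\chi_0$. It follows that $\hat Y := (\cR \log U)(y,y_*)$ equals $\EE[Y \mid y,y_*]$. Averaging first in $(n,n_*)$, it also follows that the left-hand side equals
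\begin{equation} \label{e:covariance}
4 \, \EE \big[ \chi_0(y,y_*) \, r^\gamma \, Y \cdot (Y - \hat Y) \big].
\end{equation}

Let $R = |y-y_*|$, $\rho = (r/R)^\gamma$ and $Y' = \EE[Y \mid y,y_*,x,\bar v,r]$. We use $b \cdot b' \leq |b+b'|^2/4$ and then Jensen's inequality:
\begin{align*}
\EE[ r^\gamma Y \cdot \hat Y \mid y,y_*] &= R^\gamma \, \EE[\rho Y' \mid y,y_*] \cdot \EE[Y' \mid y,y_*] \\
&\leq \EE \Big[ r^\gamma \frac{(1+\rho)^2}{4\rho} |Y'|^2 \Bigm| y,y_* \Big] \leq \EE \big[ r^\gamma w(R/r) |Y'|^2 \mid y,y_* \big].
\end{align*}
The last step uses $|\gamma| \leq 3$.

Now we condition on $(x,\bar v,r,R,y+y_*)$. The direction $\sigma = z/r$ has a density $g$ proportional to $F_x$, which is even by symmetry. Given $\sigma$, the direction $\omega = (y-y_*)/R$ has a density proportional to $e^{\lambda \sigma \cdot \omega}$, with $\lambda = rR/(2h^2)$. Therefore $Y = \cR \log g(\sigma)$ and $Y' = \cR \log (k_\lambda * g)(\omega)$. By Lemma \ref{l:sphere}, the conditional mean of $|Y'|^2$ is at most $\Theta(\lambda)$ times that of $|Y|^2$. So \eqref{e:covariance} is bounded below by
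\[ \EE \big[ aX \cdot X \ \chi_0(y,y_*) \big(1 - \Theta(\lambda) w(R/r)\big) \big]. \]
For fixed $(v,v_*)$, the last factor has the law of $D$ in Lemma \ref{l:radial} with $t = 2h^2/r^2$. Moreover, $\chi_0(y,y_*)/\chi_0(v,v_*) - 1$ has $L^2$ norm at most $Cc_0$ in the Gaussian variables. For $c_0$ small, the two estimates of that lemma give $E_n[\chi_0(y,y_*) D] \geq \chi_0(v,v_*) \min(t,1)/24$.
\end{proof}

\section{The collision operator for very soft potentials} \label{s:collision}

Time plays no role in this section. We fix $\eps \in (0,1)$ and $q \geq 12+20/\eps$. We are given exponents $\kappa \in [0,\beta]$ and $\theta \in [1/4,3/8]$, and three scales $h<\varrho<W$ related by
\[ W = hK, \qquad \varrho = hK^\theta. \]
We assume that $W$ and $1/K$ are smaller than a constant depending on $\gamma$ and the bounds \eqref{e:hydro}. We set
\[ s = \beta-\kappa, \qquad A = h^{-s}, \qquad M = W^\kappa. \]

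We consider a probability measure $\pi$ and positive functions $f_x(v)$, bounded in the Schwartz class, each satisfying \eqref{e:hydro}. We assume that, for some $\Lambda \geq \log N \geq 1$ and $\delta \in [h^2,h^\beta]$,
\begin{gather}
f_x \leq N, \qquad \int_{B_\rho(v)} f_x \leq \Lambda \rho^\kappa \quad \text{for all } v \in \R^3, \ \rho \in (0,1], \label{e:morrey} \\
\left| \int (f_x - f_{x'}) \psi \dd v \right| \leq 2K_0 \delta \big( \|\psi\|_{L^\infty} + h \|\grad \psi\|_{L^\infty} \big) \quad \text{for all } x,x',\psi. \label{e:family}
\end{gather}
By duality, \eqref{e:family} implies $\|Pf_x - Pf_{x'}\|_{L^1} \leq C\delta$.

We write $\cC$ for any factor of the form $C(\Lambda h^{-\eps})^{C_0}$. Here $C$ depends on $\gamma$, $\eps$, $q$, $M_1$, $M_0$, $H_0$ and $K_0$ (and later on $\alpha$), while \emph{the exponent $C_0$ is an absolute constant}. The notation $b \lesssim b'$ means $b \leq \cC b'$. In particular, $\log(N/h) \lesssim 1$.

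Fix $v_0 \in \R^3$ and let $\chi(y) = \exp(-\la{(y-v_0)/W})$. Then $|\grad \log \chi| \leq 1/W$ and $|D^j \chi| \leq C_j W^{-j} \chi$. We write $E$ for integration against $f_x(v) \dd v \dd \pi(x)$ and the law of $n$. Unless stated otherwise, $\chi$ is evaluated at $y$. Define
\[ u = \int Pf_x \dd \pi, \qquad \ell = \log \frac{f_x(v)}{u(y)}, \qquad \xi = \grad \log f_x(v), \qquad \hat \xi = \grad \log u(y), \qquad \eta = \xi - \hat \xi. \]
The function $u$ is the density of $y$. Differentiating the convolution in two ways gives
\begin{equation} \label{e:scores}
E[\eta \mid y] = 0, \qquad h \hat \xi = -E[n \mid y].
\end{equation}
The localized loss of entropy, and its derivative along the collision operator, are
\[ \Phi = E[\chi \ell] = \int \chi \left( \int P(f_x \log f_x) \dd \pi - u \log u \right) \dd y, \qquad \dot \Phi = \iint Q(f_x) \, E_n[\chi \ell] \dd v \dd \pi. \]
The last integral is understood after one integration by parts.

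The following estimate is the core of the paper.

\begin{prop} \label{p:collision}
Let $B = AK^{-1-\theta(1+s)} + K^{-1-\theta\beta}$ and
\[ \Gamma = AK^{2\theta-2} + \big(AK^{-1-\theta s}\big)^2 + K^{-2\beta} + B + \big(BK^{-\theta}\big)^{2/3}. \]
There is a factor $\cC$ such that, if $\cC A K^{\theta(4-s)-2} \leq 1$, then
\[ \dot \Phi \leq - \frac{\Phi^2}{\cC M h^2} + \cC \left( \frac{M \Gamma^2}{h^2} + \frac{\delta^2}{h^{2+\beta}} \right). \]
\end{prop}

\subsection{Ellipticity and coercivity estimates}

\begin{lemma} \label{l:ellipticity}
There is $c>0$, depending only on the constants in \eqref{e:hydro}, such that if $f$ satisfies \eqref{e:hydro} and $|S| \leq c$, then
\[ \int_{\R^3 \setminus S} a(v-v_*) f(v_*) \dd v_* \geq c \la v^{-3} \, \mathrm I. \]
\end{lemma}

\begin{proof}
By \cite[Lemma 3.3]{S}, $f$ is bounded below on a subset of a ball $B_R$, where the lower bound, the measure of the subset and $R$ depend only on \eqref{e:hydro}. For a unit vector $e$, the number $a(v-v_*) e \cdot e$ equals $|v-v_*|^\gamma$ times the squared distance from $v_*$ to the line $v+\R e$. Removing $S$ and a thin cylinder around this line leaves at least half of the subset.
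\end{proof}

The moment bound controls the mass of a unit ball around $v$ by $C\la v^{-q}$. We use this when $\la v \geq h^{-\eps}$ and \eqref{e:morrey} otherwise. Together with a dyadic sum, this gives
\begin{equation} \label{e:local-mass}
\int_{B_\rho(v)} f_x \lesssim \rho^\kappa \la v^{-3} \quad \text{for } h \leq \rho \leq 1, \qquad \qquad \int_{\{r \geq \varrho\}} r^{-\beta} f_x(v_*) \dd v_* \lesssim \varrho^{-s}.
\end{equation}

We also need a truncation argument. Let $T_0 = 400 \log(N/h) \lesssim 1$. If $g$ and $g'$ are positive functions and $0 \leq \omega \leq 1$, then
\begin{equation} \label{e:truncation}
\int \omega g \, e^{|\log(g/g')|/8} \leq CN \quad \Longrightarrow \quad \int \omega g \left( \Big|\log \frac g{g'}\Big| + \log^2 \frac g{g'} \right) \lesssim \|g-g'\|_{L^1} + h^{20}.
\end{equation}
Indeed, the integrand is at most $CT_0^2 |g-g'|$ where $|\log(g/g')| \leq T_0$, and the exponential bound controls the rest.

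Let us define
\[ \bar \Phi = \Phi + h^{10}, \qquad J = h^2 E[\chi |\hat \xi|^2], \qquad \cH = E[\chi \la v^{-3} |\eta|^2], \qquad V_x(v) = \int_{\{r \leq h\}} r^{-\beta} f_x(v_*) \dd v_*. \]

\begin{lemma} \label{l:coercivity}
We have $E[\ell \mid y] \geq 0$ and $J \leq 2\Phi$. Moreover,
\begin{gather}
\bar \Phi + E[\chi \la v^3 \la n^4] \lesssim M, \qquad E\big[\chi \la v^3 \la n^4 (\ell^2 + h^2|\hat \xi|^2)\big] \lesssim \bar \Phi, \label{e:moments} \\
\bar \Phi^2 \lesssim M h^2 \cH + M^2K^{-4} + \delta^2, \label{e:coercive} \\
E[\chi \ell^2 V_x] \lesssim A (\bar \Phi + h^2 \cH). \label{e:hardy}
\end{gather}
\end{lemma}

\begin{proof}
Given $y$, the pair $(x,n)$ has density $e^\ell$ with respect to the product of $\pi$ and the Gaussian measure. The entropy inequality gives $E[b \cdot n \mid y] \leq E[\ell \mid y] + |b|^2/2$ for every $b \in \R^3$. By \eqref{e:scores}, $h^2|\hat \xi|^2 \leq 2E[\ell \mid y]$. This proves the first two claims.

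\emph{Proof of \eqref{e:moments}.} We have $e^{|\ell|/4} \leq f_x^{1/2} + f_x^{-1/2} + u^{1/2} + u^{-1/2}$, and $\chi$ is integrable. Hence
\begin{equation} \label{e:exponential}
E[\chi e^{|\ell|/4}] \leq CN^{1/2}.
\end{equation}
Let $Z = \la v + \la n + h|\hat \xi| + |\ell|/\log N$. From \eqref{e:hydro}, \eqref{e:scores} and \eqref{e:exponential}, we get $E[\chi Z^q] \leq C$. Thus $E[\chi Z^{12} \one_{Z>h^{-\eps}}] \leq Ch^{20}$, and we may restrict to the set $Z \leq h^{-\eps}$. There, $\la v$, $\la n$ and $|\ell|$ are $\lesssim 1$, and $\ell^2 \lesssim \ell - 1 + e^{-\ell}$. Covering $\R^3$ by balls of radius $W$ gives $E\chi \lesssim M$. Since $E[\chi e^{-\ell}] = E\chi$, the nonnegative function $\chi(\ell-1+e^{-\ell})$ has integral $\Phi$. Together with $J \leq 2\Phi$, this proves \eqref{e:moments}.

\emph{Proof of \eqref{e:coercive}.} Let $\Ent g = P(g\log g) - Pg \log Pg$. Then
\[ \Phi = \iint \chi \Ent f_x \dd y \dd \pi + \iint \chi \, Pf_x \log \frac{Pf_x}u \dd y \dd \pi. \]
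The last term is $\lesssim \delta$ by \eqref{e:truncation}, whose hypothesis is checked as in \eqref{e:exponential}. Let $\varphi$ be a cutoff equal to one in $B_{h^{-\eps}}$ and supported in $B_{2h^{-\eps}}$. The functional $\Ent$ is convex and homogeneous, hence subadditive. The function $g = (1-\varphi^2) f_x$ has mass at most $Ch^{20}$, and $\Ent g \leq Pg \log N + (Pg)^{1/2}$. So $\int \chi \Ent g \lesssim h^{10}$. The Gaussian logarithmic Sobolev inequality gives $\Ent(\varphi^2 f_x) \leq 2h^2 P|\grad(\varphi \sqrt{f_x})|^2$. Writing $\xi = \hat \xi + \eta$, we obtain
\[ \bar \Phi \lesssim J + h^2 \cH + \delta. \]
Gaussian integration by parts gives $E[\chi \, \xi \cdot hn] = -h^2 \int u \Delta \chi$ and $E[\chi \, \hat \xi \cdot hn] = -J$. Therefore, by \eqref{e:moments},
\[ J = E[\chi \, \eta \cdot hn] + h^2 \int u \Delta \chi \lesssim h (M\cH)^{1/2} + MK^{-2}. \]
These two estimates prove \eqref{e:coercive} when $h^2\cH \leq M$. Otherwise it follows from $\bar \Phi \lesssim M$.

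\emph{Proof of \eqref{e:hardy}.} Since $V_x \leq CN$, the set $|\ell|>T_0$ contributes at most $Ch^{20}$, by \eqref{e:exponential}. Hardy's inequality in a ball gives
\[ \int_{B_h(v_*)} r^{-\beta} \varphi^2 \dd v \leq Ch^{-\beta} \int_{B_h(v_*)} (\varphi^2 + h^2|\grad \varphi|^2) \dd v \]
for every $\varphi \in H^1$. Integrating against $f_x(v_*)$ and using \eqref{e:local-mass}, we get $\int V_x \varphi^2 \lesssim A \int \la v^{-3} (\varphi^2 + h^2 |\grad \varphi|^2)$. For fixed $x$ and $n$, we apply this to $\varphi = (\chi(y) f_x(v))^{1/2} \min(|\ell|,T_0)$. Since $\grad_v \ell = \eta$,
\[ \varphi^2 + h^2|\grad \varphi|^2 \lesssim \chi f_x \big(\ell^2 + h^2|\hat \xi|^2 + h^2|\eta|^2\big). \]
We average in $(x,n)$ and use \eqref{e:moments}.
\end{proof}

\subsection{Proof of Proposition \ref{p:collision}}

We use the notation of Section \ref{s:generic} with $F_x = f_x(v) f_x(v_*)$. A star marks a quantity in which the two particles are exchanged, so $X = \xi-\xi_*$.

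\medskip
\emph{Step 1. Splitting the weight.} Let $d = (\varrho^2+|y-y_*|^2)^{1/2}$ and
\[ \chi_0(y,y_*) = \chi \Big( \frac{y+y_*}2 \Big) e^{-d/W}, \qquad \chi_1(y,y_*) = \chi(y) - \chi_0(y,y_*). \]
The ratio $\chi_0/\chi(y)$ lies between $e^{-3d/2W}$ and $e^{-d/2W}$. Hence, for $j \geq 1$,
\begin{equation} \label{e:chi1}
(1-e^{-d/2W}) \chi \leq \chi_1 \leq \min \Big(1,\frac{3d}{2W}\Big) \chi, \qquad |D^j \chi_1| \leq C_j \frac{\varrho^{1-j}}W \chi.
\end{equation}
Note that $d \leq C(\varrho+r) \la n \la{n_*}$.

The symmetric weak form of $Q$ gives $\dot \Phi = -\frac 12 \EE[aX \cdot \tgrad(\chi \ell + \chi_* \ell_*)]$. Let $\ell_2 = \log (U/(u u_*))$, so that $\ell + \ell_* = \log(F_x/U) + \ell_2$. Since $K$ is large, Proposition \ref{p:pair} applies to $\chi_0$. Using the symmetry between the particles, we get
\begin{equation} \label{e:split}
\dot \Phi \leq -\frac{\cS}{48} - \frac 12 \EE\big[aX \cdot \tgrad(\chi_0 \ell_2)\big] - \EE\big[aX \cdot (\chi_1 \eta + \ell \, \tgrad \chi_1)\big].
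\end{equation}

For $r \leq 2\varrho$, the weights $\chi_0(v,v_*)$ and $\chi(v)$ are comparable. So any vector field $\Xi(x,v,v_*)$ supported in $r \leq 2\varrho$ satisfies
\begin{equation} \label{e:absorb}
|\EE[aX \cdot \Xi]| \leq \frac{\cS}{200} + C \, \EE \left[ \Big(1+\frac{r^2}{h^2}\Big) \frac{r^{-\beta} |\Xi|^2}{\chi(v)} \right].
\end{equation}
We call the last term the \emph{cost} of $\Xi$. We will use \eqref{e:absorb} four times, so the multiples of $\cS$ are absorbed in \eqref{e:split}. Each time, $\Xi$ is an average in $(n,n_*)$. We estimate it using the Cauchy--Schwarz inequality and $\chi_0 \leq \chi(y) \leq \chi(v) e^{|n|}$.

Below, $\zeta$ is a smooth function with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\medskip
\emph{Step 2. The correlation between the particles.} We have
\[ U - u \otimes u = \int (Pf_x-u) \otimes (Pf_x-u) \dd \pi, \]
whose $L^1$ norm is at most $C\delta^2$. The hypothesis of \eqref{e:truncation} holds for $\omega = \chi_0$, $g=U$ and $g' = u \otimes u$. To see it, bound $e^{|\ell_2|/8}$ by the sum of the powers $\pm 1/2$ of $U$, $u$ and $u_*$, and use $U \leq N^2$, $\int U \dd y_* \leq M_0 u$ and $\iint \chi_0 \leq C$. Large values of $n$ and $n_*$ contribute a negligible amount, so
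\begin{equation} \label{e:correlation}
\EE\big[\chi_0 (\ell_2^2 + \la n^2 \la{n_*}^2 |\ell_2|)\big] \lesssim \delta^2.
\end{equation}

The second term of \eqref{e:split} is $-\frac 12 \EE[aX \cdot \tgrad \varphi]$, with $\varphi(v,v_*) = E_n[\chi_0 \ell_2]$. We estimate the derivatives of $\varphi$ by differentiating the Gaussian kernel. The function $\varphi$ is symmetric, so $\tgrad \varphi$ vanishes on the diagonal. For $r \leq 2h$ this gives
\[ |\tgrad \varphi| \leq C r h^{-2} E_n\big[\chi_0 |\ell_2| e^{C(|n|+|n_*|)}\big], \qquad \text{so} \qquad |\tgrad \varphi|^2 \leq Cr^2h^{-4} \chi(v) E_n[\chi_0 \ell_2^2]. \]
By \eqref{e:correlation}, the cost of $\zeta(r/h) \tgrad \varphi$ is $\lesssim \delta^2 h^{-2-\beta}$. In the remaining part we use $F_x X = \tgrad F_x$ and integrate by parts. The result is $\frac 12 \EE[\tgrad \cdot ((1-\zeta(r/h)) a \tgrad \varphi)]$, which is also $\lesssim \delta^2 h^{-2-\beta}$ by \eqref{e:correlation}.

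\medskip
\emph{Step 3. Close pairs.} We consider the last term of \eqref{e:split} with $a$ replaced by $\zeta(r/\varrho) a$.

In the region $h<r\leq 2\varrho$, we take $\Xi = \zeta(r/\varrho) E_n[\chi_1 \eta + \ell \, \tgrad \chi_1]$. By \eqref{e:chi1},
\[ |\Xi|^2 \leq CW^{-2} \chi(v) E_n[\chi (\varrho^2|\eta|^2 + \ell^2)]. \]
By \eqref{e:local-mass} and \eqref{e:moments}, the cost is $\lesssim \varrho^{2-s} h^{-2} W^{-2} (\varrho^2 \cH + \bar \Phi)$.

In the region $r \leq h$, we separate the two parts of $\eta = \xi - \hat \xi$. Exchanging the particles and using $\chi_{1*} \geq 0$,
\begin{align*}
-\EE[\one_{r \leq h} \, \chi_1 \, aX \cdot \xi] &= -\tfrac 12 \EE[\one_{r \leq h} \, \chi_{1*} \, aX \cdot X] - \tfrac 12 \EE[\one_{r \leq h} (\chi-\chi_*) \, aX \cdot \xi] \\
&\leq -\tfrac 12 \EE\big[\one_{r \leq h} \big(P\chi(v)-P\chi(v_*)\big) \, aX \cdot \xi\big].
\end{align*}
Here $|P\chi(v) - P\chi(v_*)| \leq C\chi(v) r/W$. By \eqref{e:local-mass}, the cost is $\lesssim AK^{-2} (\cH + h^{-2} \bar \Phi)$.

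What is left in this region corresponds to $\Xi = \one_{r \leq h} E_n[\chi_1 \hat \xi - \ell \, \tgrad \chi_1]$. Since $h\hat \xi = -\grad_n \ell$, we have $E_n[\chi_1 \hat \xi] = h^{-1} E_n[\ell (\grad_n \chi_1 - n\chi_1)]$. Therefore
\[ |\Xi|^2 \leq C\varrho^2 h^{-2} W^{-2} \chi(v) E_n[\chi \ell^2]. \]
By \eqref{e:hardy}, the cost is $\lesssim AK^{2\theta-2}(\cH + h^{-2} \bar \Phi)$.

The sum of the three costs in this step is at most
\begin{equation} \label{e:close}
\cC \big( AK^{\theta(4-s)-2} \, \cH + AK^{2\theta-2} h^{-2} \bar \Phi \big).
\end{equation}

\medskip
\emph{Step 4. Distant pairs.} We now consider the last term of \eqref{e:split} with $a$ replaced by $a' = (1-\zeta(r/\varrho))a$. We integrate by parts in $v_*$ in both terms containing $\xi_*$, and in $v$ in the term containing $\ell \xi$. The result is
\begin{equation} \label{e:distant-identity}
-E[\mathbf A \eta \cdot \eta] - E[\mathbf A \hat \xi \cdot \eta] + E[\mathbf b \cdot \eta] + E[\mathbf c \, \ell].
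\end{equation}
The coefficients $\mathbf A$, $\mathbf b$ and $\mathbf c$ are obtained from the kernels
\[ a' \chi_1, \qquad a' \tgrad \chi_1 - \dv_{v_*}(a' \chi_1), \qquad \tgrad \cdot (a' \tgrad \chi_1), \]
respectively, by averaging in $n_*$ and integrating against $f_x(v_*) \dd v_*$. The derivatives in these kernels are taken with $n$ and $n_*$ fixed. We then regard the coefficients as functions of the independent variables $(x,v,y)$.

If $|n_*| \leq 1$ and $v_* \notin B_{2\varrho}(v) \cup B_{2W}(y)$, then $a'=a$ and $\chi_1 \geq \chi/3$. Lemma \ref{l:ellipticity} gives $\mathbf A \geq c \chi \la v^{-3} \mathrm I$. So the first term of \eqref{e:distant-identity} is at most $-c\cH$.

For the other terms we freeze the coefficients. Fix one parameter $x_1$, and let $\mathbf A^\circ(y)$, $\mathbf b^\circ(y)$ and $\mathbf c^\circ(y)$ be the values at $(x_1,y,y)$. From \eqref{e:chi1} and $|D^j a'| \leq C r^{-\beta-j}$, we have, for $1 \leq j \leq 3$,
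\[ |D^j(a'\chi_1)| + |D^{j-1}(a' \tgrad \chi_1)| \leq C \chi \la n \la{n_*} \frac{\varrho^{1-j}}W \, r^{-\beta} \one_{r \geq \varrho}, \]
where $D$ is any derivative in $(v,v_*,y,y_*)$. Since $\beta \leq 1$, we also have $|a'\chi_1| \leq C\chi \la n \la{n_*} W^{-\beta}$. We first move $v$ to $y$, over the distance $h|n|$, using these bounds and \eqref{e:local-mass}. Then we change $x$ to $x_1$, using \eqref{e:family} and $\delta \leq h^\beta$. We obtain
\begin{align*}
|\mathbf A - \mathbf A^\circ| &\lesssim \chi \la n^2 \left( \frac{h \varrho^{-s}}W + \frac{\delta}{W^\beta} \right) \leq \chi \la n^2 \big(AK^{-1-\theta s} + K^{-\beta}\big), \\
|\mathbf b - \mathbf b^\circ| + \varrho \, |\mathbf c - \mathbf c^\circ| &\lesssim \chi \la n^2 \left( \frac{h\varrho^{-1-s}}W + \frac{\delta \varrho^{-\beta}}W \right) \leq \chi \la n^2 \frac Bh, \\
|\mathbf c^\circ| &\lesssim \chi \frac{\varrho^{-1-s}}W \leq \chi \frac B{h^2}.
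\end{align*}
The frozen coefficients $\mathbf A^\circ$ and $\mathbf b^\circ$ contribute nothing to the second and third terms of \eqref{e:distant-identity}, because $E[\eta \mid y]=0$. Since $E[\ell \mid y] \geq 0$, we have $|E[\mathbf c^\circ \ell]| \lesssim Bh^{-2} \Phi$. Using \eqref{e:moments} for the differences, we bound \eqref{e:distant-identity} by
\begin{equation} \label{e:distant}
-c\cH + \cC \left( \frac{AK^{-1-\theta s} + K^{-\beta}}h (\bar \Phi \cH)^{1/2} + \frac Bh (M\cH)^{1/2} + \frac B{h^2} \bar \Phi + \frac{BK^{-\theta}}{h^2} (M \bar \Phi)^{1/2} \right).
\end{equation}

\medskip
\emph{Step 5. Conclusion.} Let $z = \bar \Phi/M$. We add the bounds from Step 2, \eqref{e:close} and \eqref{e:distant}. The smallness hypothesis of the proposition absorbs the first term of \eqref{e:close}. Young's inequality then gives
\[ \dot \Phi \leq -\frac c2 \cH + \cC \frac M{h^2} \big( \Gamma z + \Gamma^2 + \Gamma^{3/2} z^{1/2} \big) + \cC \frac{\delta^2}{h^{2+\beta}}. \]
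Since $K^{-2} \leq \Gamma$ and $M \geq h^\beta$, the estimate \eqref{e:coercive} says that
\[ \cH \geq \frac M{h^2} \left( \frac{z^2}{\cC} - \Gamma^2 \right) - \frac{\delta^2}{h^{2+\beta}}. \]
One more application of Young's inequality finishes the proof. \qed

\section{Upper bound for the Landau equation with $\gamma \in [-3,-2)$}

Condition \eqref{e:averages} gets weaker when $\alpha$ decreases. We may therefore assume that $\alpha \leq 3\beta/8$, with equality if $\beta>2/3$.

\subsection{Choice of the scales}

The restrictions on $\alpha$ in Theorem \ref{t:main} are used only in the next lemma.

\begin{lemma} \label{l:exponents}
There is $\eps_0 \in (0,1/10)$, depending only on $\gamma$ and $\alpha$, with the following property. For every $\kappa \in [0,\beta]$, there are $\theta \in [1/4,3/8]$, $\mu \in [\eps_0,5/6]$ and $p \in [2,3]$ such that, for $K = h^{-\mu}$ and $h<1$,
\begin{gather}
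\Gamma \leq Ch^{\kappa\mu+\eps_0}, \qquad AK^{\theta(4-s)-2} \leq h^{\eps_0}, \label{e:exp1} \\
\alpha p \geq \beta+\eps_0, \qquad (1-\alpha)p \geq 1, \label{e:exp2} \\
\min\big(2\alpha p-\beta, \ 3-(1-\alpha)p\big) \geq \kappa(1+\mu)+2\eps_0, \label{e:exp3} \\
\min(\alpha \nu, \ \nu-1) \geq \kappa+\eps_0, \qquad \text{where } \nu = 3-\mu(1+\kappa)-\eps_0. \label{e:exp4}
\end{gather}
\end{lemma}

\begin{proof}
Let $m_0$ be the smallest of the five numbers
\begin{equation} \label{e:five}
2-2\theta-\kappa, \quad 1+\theta s-\frac \kappa 2, \quad 1+\theta(1+s)-\kappa, \quad 1+\theta(2+s)-\frac{3\kappa}2, \quad 2-\theta(4-s).
\end{equation}
Comparing powers of $h$, we see that \eqref{e:exp1} holds for some $\eps_0>0$ provided that $\mu>0$, $\mu m_0>s$ and
\begin{equation} \label{e:easy}
\min \Big( 2\beta, \ 1+\theta\beta, \ \tfrac 23 (1+\theta+\theta\beta) \Big) > \kappa.
\end{equation}
Below we give parameters for which $0 \leq \mu \leq 4/5$, $m_0 \geq 1/4$ and $\mu m_0 \geq s$, while \eqref{e:easy} and \eqref{e:exp2}--\eqref{e:exp4} hold strictly with $\eps_0=0$. They depend continuously on $\kappa$ in each of at most two closed intervals. The lemma then follows by compactness: we increase $\mu$ by a small fixed amount, and take $\eps_0$ small. In all cases \eqref{e:easy} and \eqref{e:exp2} are immediate.

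\emph{The case $\beta \leq 2/3$.} We take $\theta = 1/3$, $p=3$ and $\mu = 3s/(2+s)$. Since $\kappa \leq 2/3-s$, each number in \eqref{e:five} is at least $(2+s)/3$. Thus $\mu m_0 \geq s$. We have $\mu \leq \min(3s/2,3/4)$. Hence $\kappa(1+\mu) \leq \beta < 3\alpha$, which gives \eqref{e:exp3}. For \eqref{e:exp4},
\[ \alpha\nu > \frac \beta 3 \Big(3-\frac{5s}2\Big) \geq \beta-s = \kappa, \qquad \nu-1 \geq 2-\frac 54 > \kappa. \]

\emph{The case $\beta>2/3$.} Here $\alpha = 3\beta/8$. We take $p=32/11$, so that $\alpha p = 12\beta/11$. Writing $s = \beta\sigma$ and $\kappa = \beta(1-\sigma)$, we choose
\[ (\theta,\mu) = \Big( \frac 38, \frac{4\sigma}{1+4\sigma} \Big) \quad \text{if } \sigma \leq \frac 25, \qquad \qquad (\theta,\mu) = \Big( \frac 14, \frac 45 \Big) \quad \text{if } \sigma \geq \frac 25. \]
For fixed $\sigma$, both $s$ and the numbers in \eqref{e:five} are affine in $\beta$. At $\beta=0$ we have $s=0$ and $m_0 \geq 1/2$. So it is enough to check $m_0 \geq 1/4$ and $\mu m_0 \geq s$ at $\beta=1$. There the five numbers are
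\begin{align*}
&\tfrac 14+\sigma, \quad \tfrac 12+\tfrac 78\sigma, \quad \tfrac 38+\tfrac{11}8\sigma, \quad \tfrac 14+\tfrac{15}8\sigma, \quad \tfrac 12+\tfrac 38\sigma && \text{if } \sigma \leq 2/5, \\
&\tfrac 12+\sigma, \quad \tfrac 12+\tfrac 34\sigma, \quad \tfrac 14+\tfrac 54\sigma, \quad \tfrac 74\sigma, \quad 1+\tfrac 14\sigma && \text{if } \sigma \geq 2/5.
\end{align*}
They are at least $1/4+\sigma$ in the first line and at least $5\sigma/4$ in the second, as required.

The left-hand side of \eqref{e:exp3} equals $13\beta/11$. Since $\kappa \leq 1-\sigma$, both \eqref{e:exp3} and \eqref{e:exp4} follow from
\[ (1-\sigma)(1+\mu) < \frac{13}{11}, \qquad \frac 38 \big(3-\mu(2-\sigma)\big) > 1-\sigma, \qquad \mu(2-\sigma) < 1+\sigma. \]
For $\sigma \geq 2/5$, the worst case is $\sigma = 2/5$, where these read $1.08<13/11$, $0.645>0.6$ and $1.28<1.4$. For $\sigma \leq 2/5$, they are equivalent to
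\[ 88\sigma^2-25\sigma+2>0, \qquad 44\sigma^2-12\sigma+1>0, \qquad 8\sigma^2-3\sigma+1>0. \]
The three discriminants are negative.
\end{proof}

\subsection{Improving the bound on the mass of small balls}

The factors $\cC$ in Section \ref{s:collision} and in the next proof involve finitely many absolute exponents $C_0$. We now fix $\eps$ so that $C_0\eps \leq \eps_0/2$ for all of them, and we assume $q \geq 12+20/\eps$.

\begin{prop} \label{p:improvement}
Let $f$ be a classical solution which satisfies \eqref{e:hydro} and \eqref{e:averages}. Let $\kappa \in [0,\beta]$ and $\Lambda \geq \log N \geq 1$. Assume that \eqref{e:morrey} holds for $f(t,x,\cdot)$, for all $x$ and all $t \in [t_0-1/\Lambda,t_0]$. Then, for all $x_0$, $v_0$ and $h \in (0,1]$,
\[ \int_{B_h(v_0)} f(t_0,x_0,v) \dd v \leq C\Lambda^{C_1} h^{\kappa+\eps_0/2}. \]
The exponent $C_1$ depends only on $\gamma$ and $\alpha$.
\end{prop}

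\begin{proof}
We take the parameters of Lemma \ref{l:exponents} and set
\[ K = h^{-\mu}, \qquad \Psi_0 = h^{\kappa+\eps_0}, \qquad \tau = h^{2-\kappa\mu-\eps_0}, \qquad L_0 = h^p, \qquad \delta = L_0^\alpha, \qquad L = W\tau+L_0. \]
Then $Mh^2 = \Psi_0\tau$, $W\tau = h^\nu$ and $\tau \leq h$. We may assume that $h$ is less than a small constant times a fixed negative power of $\Lambda$, since otherwise the mass bound gives the result. Then $\tau \leq 1/\Lambda$ and, by \eqref{e:exp1}, all the smallness conditions of Section \ref{s:collision} hold.

Let $j$ be a mollifier in $x$ at scale $L_0$, supported in $B_{L_0}$, which is the square of a smooth function. Define
\[ u = j *_x Pf, \qquad e = j *_x P(f\log f) - u\log u \geq 0, \qquad \Phi(t,x) = \int \chi(y) e(t,x,y) \dd y. \]
For each $(t,x)$, we are in the setting of Section \ref{s:collision} with $\dd \pi = j(x-x') \dd x'$. Indeed, \eqref{e:exp2} gives $\delta \leq h^\beta$ and $L_0 \leq h\delta$, so \eqref{e:family} follows from \eqref{e:averages}.

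Let $\mathcal K = \partial_t + y \cdot \grad_x + h^2 \grad_x \cdot \grad_y$. Differentiating the Gaussian kernel gives $\mathcal K Pg = P(g_t + v \cdot \grad_x g)$. We apply this to $g=f$ and to $g = f\log f$, and obtain
\[ \int \chi \, \mathcal K e \dd y = \dot \Phi - h^2 \int \chi \frac{\grad_x u \cdot \grad_y u}u \dd y. \]
By \eqref{e:family} and $\int \grad j = 0$, we have $\|\grad_x u\|_{L^1_y} \leq C\delta/L_0$. So the set where $h|\grad_y \log u| \leq h^{-\eps}$ contributes at most $\cC h\delta/L_0$ to the last term. On its complement, the integral of $h^2|\grad_y u|^2/u$ is at most $Ch^{20}$, by \eqref{e:scores}. Also, $\int |\grad_x u|^2/u \dd y \leq M_0 \int |\grad j|^2/j \leq CL_0^{-2}$. So the complement contributes at most $Ch^{11}/L_0$. By Proposition \ref{p:collision}, \eqref{e:exp1} and \eqref{e:exp3},
\begin{equation} \label{e:pointwise-x}
\int \chi \, \mathcal K e \dd y \leq -\frac{\Phi^2}{\cC Mh^2} + \cC \left( \frac{M\Gamma^2}{h^2} + \frac{\delta^2}{h^{2+\beta}} + \frac{h\delta}{L_0} \right) \leq -\frac{\Phi^2}{\cC \Psi_0\tau} + \cC \frac{\Psi_0}\tau.
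\end{equation}

We localize in space with the probability density
\[ \omega(t,x) = cL^{-3} \exp\big(-\la{(x-x_0-(t-t_0)v_0)/L}\big), \]
and let $\Psi(t) = \int \omega \Phi \dd x$. Then
\[ \Psi' = \iint \omega\chi \, \mathcal Ke + \iint e \, (\partial_t + y \cdot \grad_x - h^2\grad_x \cdot \grad_y)(\omega\chi). \]
Since $W/L \leq 1/\tau$, the last integrand is bounded by $C\tau^{-1} \la{(y-v_0)/W} \omega\chi e$. Where $|y-v_0| \geq Wh^{-\eps}$, we have $\la{(y-v_0)/W}\chi \leq Ch^{10}\chi^{1/2}$. Moreover $\int \chi^{1/2} e \dd y \leq C\log N$, because $e \leq u\log N + u^{1/2}$. Hence the last integral is $\lesssim (\Psi+h^{10})/\tau$.

Now \eqref{e:pointwise-x}, together with the inequalities of Jensen and Young, shows that $z = \Psi/\Psi_0$ satisfies
\[ \tau z' \leq -z^2/\cC + \cC \qquad \text{in } (t_0-\tau,t_0). \]
This Riccati inequality gives $z(t_0) \lesssim 1$, regardless of the value of $z(t_0-\tau)$.

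In particular, there is a point $x \in B_L(x_0)$ with $\Phi(t_0,x) \lesssim \Psi_0$. At this point we use Hardy's inequality, Lemma \ref{l:coercivity} and $MK^{-2} \leq M\Gamma \leq C\Psi_0$:
\[ \int_{B_h(v_0)} u \dd y \leq Ch^2 \int |\grad \sqrt{\chi u}|^2 \dd y \lesssim J + MK^{-2} \lesssim \Psi_0. \]
To go from $x$ to $x_0$, we use \eqref{e:averages}, \eqref{e:exp2} and \eqref{e:exp4}:
\[ \|u(t_0,x,\cdot) - Pf(t_0,x_0,\cdot)\|_{L^1} \leq C(L^\alpha + L/h) \leq C\Psi_0. \]
Finally, $\int_{B_h(v_0)} f \leq C\int_{B_h(v_0)} Pf$. We have bounded the mass of the ball by $\cC h^{\kappa+\eps_0}$, and our choice of $\eps$ gives the result.
\end{proof}

\subsection{From small balls to the pointwise bound}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $m \geq 2$ be chosen later. Pick a point $(t_0,x_0,v_0)$ at which $\min(t,1)^m f$ is at least half of its supremum. Let
\[ \sigma = \min(t_0,1)/2, \qquad N = 2^{m+1} f(t_0,x_0,v_0). \]
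Then $f \leq N$ for $t \in [t_0-\sigma,t_0]$. We have to prove that $N \leq C\sigma^{-m}$, so we may assume $N \geq (2/\sigma)^2$.

The mass bound gives \eqref{e:morrey} with $\kappa=0$ and $\Lambda = C\sigma^{-1}\log N$. We apply Proposition \ref{p:improvement} at most $2+2/\eps_0$ times, the last time with $\kappa=\beta$. If $C$ is large, the total length of time lost is at most $\sigma/2$. With $\eps_1 = \eps_0/2$, we get
\begin{equation} \label{e:subcritical}
\int_{B_\rho(v)} f(t,x,\cdot) \leq \Lambda_1 \rho^{\beta+\eps_1}, \qquad \Lambda_1 = C(\sigma^{-1}\log N)^{C_1'},
\end{equation}
for all $t \in [t_0-\sigma/2,t_0]$, all $x$, $v$, and $\rho \leq 1$. The exponent $C_1'$ depends only on $\gamma$ and $\alpha$. In the rest of the proof, $\lesssim$ allows a constant times a power of $\Lambda_1$. This power depends only on $\gamma$, $\alpha$ and $q$.

The collision operator can be written as
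\[ Q(f) = \partial_{ij}(\bar a_{ij} f) - 2\partial_i(\bar b_i f), \qquad \bar a = a * f, \quad \bar b = \dv \bar a. \]
By \eqref{e:subcritical}, $|\bar a| \lesssim 1$. Let us cut the kernel $a$ smoothly at a radius $\rho \leq 1$. The inner part contributes $\lesssim \rho^{\eps_1}$ to $\bar a$, and the outer part has $C^1$ norm at most $C\rho^{-2}$. Using \eqref{e:averages} and optimizing in $\rho$, we get
\[ |\bar a(t,x,v) - \bar a(t,x',v')| \lesssim (|x-x'|+|v-v'|)^{\eps_2}, \qquad \eps_2 = \alpha\eps_1/3. \]
Similarly, $|\bar b| \lesssim N\rho^{2-\beta} + \rho^{\eps_1-1}$. Let $r_N = N^{-1/(3-\beta)}$. The choice $\rho = r_N^{1+\eps_1/2}$ gives $|\bar b| \lesssim r_N^{-1+\eps_1/2}$.

We freeze the coefficients along the free trajectory through $(t_0,x_0,v_0)$. Let $a_0(t) = \bar a(t,x_0+(t-t_0)v_0,v_0)$, and let $G$ solve
\[ G_t + v \cdot \grad_x G + a_0(t) : D_v^2 G = 0 \quad \text{for } t<t_0, \qquad G(t_0) = \delta_{(x_0,v_0)}. \]
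The function $G(t)$ is a Gaussian probability density. It is centered in the variables
\[ \frac{x-x_0+(t_0-t)v_0}{(t_0-t)^{3/2}}, \qquad \frac{v-v_0}{(t_0-t)^{1/2}}. \]
By Lemma \ref{l:ellipticity} and \eqref{e:subcritical}, its covariance in these variables lies between $c\la{v_0}^{-3}\mathrm I$ and $C\Lambda_1 \mathrm I$. We have
\[ \frac{\mathrm d}{\mathrm dt} \iint Gf \dd x \dd v = \iint \big( (\bar a-a_0) : D_v^2 G + 2\bar b \cdot \grad_v G \big) f \dd x \dd v. \]
We integrate over $[t_0-\rho^2,t_0]$ with $\rho \leq r_N$, which is allowed because $r_N^2 \leq \sigma/2$. At the initial time we use either \eqref{e:subcritical} or the moment bound. On the right-hand side we use $f \leq N$. For an absolute constant $C_2$, this gives
\[ f(t_0,x_0,v_0) \lesssim \la{v_0}^{C_2} \Big( \rho^{-3} \min\big(\rho^{\beta+\eps_1}, \la{v_0}^{-q}\big) + N\rho^{\eps_2} + N\rho \, r_N^{-1+\eps_1/2} \Big). \]
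The minimum is at most $\rho^{\beta+\eps_1/2} \la{v_0}^{-q\eps_1/4}$. We take $\rho = r_N \la{v_0}^{-C_2/\eps_2}$, and we fix $q \geq 12+20/\eps$ so that $q\eps_1/4 \geq C_2+3C_2/\eps_2$. With these choices, each of the three terms is $\lesssim N r_N^{\eps_2} \leq N^{1-\eps_2/3}$. Therefore
\[ 2^{-m-1} N \leq C(\sigma^{-1}\log N)^{C_3} N^{1-\eps_2/3}, \]
where $C_3$ depends only on $\gamma$ and $\alpha$. In particular, it does not depend on $m$. We choose $m = \max(2,6C_3/\eps_2)$ and conclude that $N \leq C\sigma^{-m}$.
\end{proof}

\end{document}
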